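\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fF}{{\mathfrak F}}
\newcommand{\fL}{{\mathfrak L}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\reflemma}[1]{Lemma~\ref{#1}}
\newcommand{\refthm}[1]{Theorem~\ref{#1}}
\newcommand{\refcor}[1]{Corollary~\ref{#1}}

\begin{document}

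\title{Direct-sum curves in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper we classify the $m$-direct-sum morphisms to a
Grassmannian.  Let $V$ be a complex vector space of dimension $mk$,
where $m \geq 2$.  A morphism $p \mapsto U_p$ from a projective variety
of positive dimension to $\Gr(k,V)$ is {\em $m$-direct-sum\/} if $V =
U_{p_1} \oplus \dots \oplus U_{p_m}$ for any $m$ distinct points.  When
$m=2$ this is a {\em skew scroll}, that is, a family of pairwise
disjoint $(k-1)$-planes in $\P^{2k-1}$.

Li, Li, and Russo \cite{llr} proved that the source of such a morphism
is $\P^1$, and asked for a classification for each rank $k$.  They
found it for $k \leq 2$, which answered a question of Day about skew
scrolls in $\P^3$.  In general they showed that the degree of the curve
is $(m-1)e$ for an integer $e$, called the {\em diagonal exponent}, and
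that every curve is an iterated extension of {\em simple\/} ones.  The
osculating curves of a rational normal curve are simple, with $e=k^2$.
For $m=2$ and $k=3$ they proved that the least exponent of a simple
curve is $7$.

We first give a normal form which is valid for all $m$ and $k$
(\refthm{thm:equiv}).  It shows that the simple curves, other than the
rational normal curve, are in bijection with the irreducible linear
determinantal representations of powers of the discriminant of a binary
form of degree $m$.  The power is $\nu = (e-k)/2$.

For $m=2$ we then find all the families of simple curves
(\refthm{thm:families}).  The curves with a given $\nu$ form a variety
of pure dimension $(\nu-1)(2\nu-1)$.  Its components are unirational,
and they are indexed by the strong score sequences of a tournament in
which $\nu$ players meet each other four times.  We also determine the
least exponent of a simple skew scroll in every rank, and prove a lower
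bound for every $m$ which is attained in infinitely many ranks.
Finally we exhibit a skew scroll of rank $3$ and exponent $11$, so the
osculating curves need not have the largest degree.  Two questions are
not settled here: we do not list the components when $m \geq 3$, and we
do not determine the largest exponent for a given rank.

The main idea is to compare a curve with the largest span that its
degree allows.  A rational curve of degree $d$ in $\Gr(k,V)$ spans a
space of dimension at most $k+d$ \cite[Lemma~1]{buch}.  If a direct-sum
curve misses this bound by $N$, then it gives an $N \times N$ matrix of
linear forms which is singular only along the discriminant.  The curve
is recovered with the resolution of a bundle on $\P^1$ used by
Str{\o}mme \cite{stromme}.  For $m=2$ the matrix is a sheaf on a
multiple conic, and we study it with a canonical filtration as in
Dr\'ezet \cite{drezet}.  Our dimension estimate is modeled on that of
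Chaudouard and Laumon for nilpotent Higgs bundles \cite{cl}.  The
dimension of the space of semistable sheaves on a multiple plane curve
is known from work of Maulik and Shen \cite{ms} and Yuan \cite{yuan},
and components of such spaces were studied by Chen and Kass \cite{ck}
and Savarese \cite{savarese}.  We include the estimates that we need.
The additional step required here is to show that the general sheaf in
each component has no cohomology, even after tensoring with a certain
bundle of rank two.

\section{Preliminaries}

Let $S_j = H^0(\P^1,\O(j))$ be the space of forms of degree $j$ in $x$
and $y$.  Following \cite{llr}, we describe a curve by a vector bundle
with sections.  A {\em system\/} is a pair $(E,W)$, where $E$ is a
vector bundle on $\P^1$ and $W \subset H^0(E)$ is a subspace, such that
$W \to H^0(E|_D)$ is an isomorphism for every reduced effective divisor
$D$ of degree $m$.  A morphism of systems is a map $E \to E'$ which
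sends $W$ into $W'$.

An $m$-direct-sum curve $\P^1 \to \Gr(k,V)$ gives the system in which
$E$ is the pullback of the dual tautological subbundle and $W = V^*$.
Conversely, in any system $W$ generates $E$, so it defines a curve.
Isomorphism classes of systems of rank $k$ are therefore the same as
parametrized $m$-direct-sum curves up to the action of $\GL(V)$.  The
diagonal exponent is given by $\deg E = (m-1)e$.  A non-zero system is
{\em simple\/} if it contains no system other than zero and itself.
The rational normal curve is the system $L = (\O(m-1), S_{m-1})$.

A {\em discriminant matrix\/} is a linear map $M : S_m \to \Hom(X,Y)$,
where $X$ and $Y$ are vector spaces of finite dimension, such that
$M(f)$ is invertible whenever $f$ has $m$ distinct roots.  Its {\em
size\/} is $N = \dim X$.  The discriminant is irreducible of degree
$2m-2$, so $\det M$ is a non-zero multiple of its $\nu$-th power, where
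\[ N = (2m-2)\,\nu \,. \]
Two such matrices are {\em equivalent\/} if they differ by isomorphisms
of $X$ and $Y$.  We call $M$ {\em irreducible\/} if $N>0$ and there are
no subspaces $X' \subset X$ and $Y' \subset Y$ with $0 < \dim X' = \dim
Y' < N$ and $M(f) X' \subset Y'$ for all $f$.  This is automatic when
$\nu=1$.  If we identify $X$ with $Y$ so that $M(f_0) = 1$ for one form
$f_0$, then equivalence becomes simultaneous conjugation, and $M$ is
irreducible exactly when the matrices $M(f)$ have no common invariant
subspace other than $0$ and $X$.

The {\em Hankel map\/} of $M$ is
\[ h_M : S_1 \otimes X \to \Hom(S_{m-1},Y) \,, \qquad
   h_M(\ell \otimes \xi)(g) = M(g\ell)\,\xi \,. \]
If $M_i = M(x^{m-i}y^i)$, then $h_M$ is the $mN \times 2N$ matrix with
block rows $(M_i \ \ M_{i+1})$ for $0 \leq i < m$.

\section{The matrix of a curve}

Let $(E,W)$ be a system of rank $k$.  Since $E$ is generated by its
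sections we have $H^1(E)=0$.  Since $H^0(E) \to H^0(E|_D)$ is
surjective for reduced $D$, we also have $H^1(E(-m)) = 0$.  Thus $E$ is
a sum of line bundles of degree at least $m-1$.  Set
\[ X = H^0(E(-m)) \,, \qquad Z = H^0(E(1-m)) \,, \qquad
   Y = H^0(E)/W \,, \]
and let $M(f) : X \to Y$ be multiplication by $f \in S_m$.  If $D$ is
the divisor of $f$, the exact sequence
\begin{equation} \label{eqn:restrict}
  0 \to X \xrightarrow{\ f\ } H^0(E) \to H^0(E|_D) \to 0
\end{equation}
shows that $M(f)$ is invertible if and only if $W \to H^0(E|_D)$ is.
Hence $M$ is a discriminant matrix.  By Riemann-Roch its size is $\deg
E + k - mk$, and
\begin{equation} \label{eqn:numbers}
  k = \dim Z - \dim X \,, \qquad e = k + 2\nu \,.
\end{equation}
Multiplication of sections also factors the Hankel map as
\begin{equation} \label{eqn:factor}
  h_M : S_1 \otimes X \xrightarrow{\ \alpha\ } Z
  \xrightarrow{\ \beta\ } \Hom(S_{m-1},Y) \,.
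\end{equation}

Define a {\em factored matrix\/} to be a discriminant matrix together
with any factorization (\ref{eqn:factor}) through a vector space $Z$ of
finite dimension.  A morphism of factored matrices consists of linear
maps on $X$, $Z$, and $Y$ which commute with $\alpha$ and $\beta$.

\begin{thm} \label{thm:equiv}
  For every $m \geq 2$, this construction is an equivalence from the
  category of systems to the category of factored matrices.
\end{thm}

\begin{proof}
  Given a factored matrix, define a sheaf $E$ by
\begin{equation} \label{eqn:resolution}
  0 \to X \otimes \O(m-2) \to Z \otimes \O(m-1) \to E \to 0 \,,
\end{equation}
  where the first map is $\xi \mapsto \alpha(x \otimes \xi)\, y -
  \alpha(y \otimes \xi)\, x$.  At a point $p$ this map is a non-zero
  multiple of $\xi \mapsto \alpha(\ell \otimes \xi)$, where $\ell$ is a
  linear form which defines $p$.  We can choose $g \in S_{m-1}$ so that
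  $g\ell$ has distinct roots, and then $\xi \mapsto \beta\alpha(\ell
  \otimes \xi)(g) = M(g\ell)\xi$ is injective.  The first map is
  therefore injective on every fiber.  So $E$ is a vector bundle, and
  its summands have degree at least $m-1$.

  From (\ref{eqn:resolution}) we get $H^0(E(1-m)) = Z$ and $h^0(E(-m))
  = \dim X$.  For $\xi \in X$ the relation $y\,\alpha(x \otimes \xi) =
  x\,\alpha(y \otimes \xi)$ holds in $H^0(E(2-m))$.  There is thus a
  unique $\sigma_\xi \in H^0(E(-m))$ with $\alpha(\ell \otimes \xi) =
  \ell\,\sigma_\xi$ for all $\ell \in S_1$.  The map $\xi \mapsto
  \sigma_\xi$ is injective, so it identifies $X$ with $H^0(E(-m))$ and
  $\alpha$ with multiplication.

  The space $H^0(E)$ is the cokernel of $X \otimes S_{m-2} \to Z
  \otimes S_{m-1}$.  The map $z \otimes g \mapsto \beta(z)(g)$ vanishes
  on the image of $X \otimes S_{m-2}$ because $\beta\alpha = h_M$, so
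  it induces a map $H^0(E) \to Y$.  This map sends $f\sigma_\xi$ to
  $M(f)\xi$, and in particular it is surjective.  Let $W$ be its
  kernel.  By (\ref{eqn:restrict}) the pair $(E,W)$ is a system, and
  its factored matrix is the given one.

  If we start from a system $(E,W)$ instead, then multiplication of
  sections gives an exact sequence (\ref{eqn:resolution}).  It is
  enough to check this for $E = \O(a)$ with $a \geq m-1$, where the
  fiber at $p$ is the sequence $0 \to S_{a-m} \to S_{a-m+1} \to \C \to
  0$ given by multiplication by $\ell$ and evaluation at $p$.  The map
  $H^0(E) \to Y$ induced by $\beta$ is the quotient map, so we recover
  $(E,W)$.  All of these constructions and identifications are
  functorial.
\end{proof}

\begin{cor} \label{cor:simple}
  The simple systems other than $L$ are in bijection with the
  equivalence classes of irreducible discriminant matrices.  The system
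  of a matrix $M$ of size $N = (2m-2)\nu$ is obtained by taking $Z$ to
  be the image of $h_M$.  It has rank $k = \rank(h_M) - N$ and exponent
  $e = k+2\nu$.
\end{cor}

\begin{proof}
  By \refthm{thm:equiv}, subsystems correspond to triples $(X',Z',Y')$
  of subspaces which are compatible with $\alpha$ and $\beta$ and
  satisfy $\dim X' = \dim Y'$.  If $X=0$ then the system is a sum of
  copies of $L$.  Suppose that $X \neq 0$ and the system is simple.
  The triples $(0,\ker \beta,0)$ and $(X,\alpha(S_1 \otimes X),Y)$ show
  that $\beta$ is injective and $\alpha$ is surjective.  The triples
  $(X', \alpha(S_1 \otimes X'), Y')$ show that $M$ is irreducible.
  Conversely, if these three conditions hold, then any triple has
  $X'=Y'=0$ or $(X',Y')=(X,Y)$.  In the first case $Z' \subset \ker
  \beta = 0$, and in the second $Z' = Z$.  The formulas follow from
  (\ref{eqn:numbers}).
\end{proof}

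\section{Sheaves on a multiple conic}

In this section $\Sigma$ is a smooth quasi-projective surface and $C
\subset \Sigma$ is a curve isomorphic to $\P^1$ with $C^2 = 4$, so that
$K_\Sigma \cdot C = -6$.  We will use two examples: a conic in the
plane, and the zero section of its normal bundle.  Let $\cI$ be the
ideal sheaf of $C$.  If $G$ is a vector bundle on $C$, we write $G[a]$
for its twist by the line bundle of degree $a$ on $C$.  Dimensions of
families of sheaves are taken in the stack of coherent sheaves, which
means that dimensions of automorphism groups are subtracted.

Let $F$ be a pure one-dimensional sheaf whose support is the set $C$,
and let $\nu$ be its length at the generic point of $C$.  Let $F_j$ be
the saturation of $\cI^{j-1}F$ in $F$.  Each quotient $G_j =
F_j/F_{j+1}$ is a vector bundle on $C$, and the ranks $r_j$ of these
bundles add up to $\nu$.  Multiplication by $\cI$ induces generically
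surjective maps
\[ \phi_j : G_j[-4] \to G_{j+1} \,. \]
The {\em type\/} of $F$ is the sequence of isomorphism classes of the
non-zero bundles $G_j$.  There are countably many types, and the type
of $F_2$ is $(G_2,G_3,\dots)$.

We say that a type is {\em regular\/} if all its bundles have rank one.
It is then given by the sequence $g = (g_1,\dots,g_\nu)$, where $g_j =
\chi(G_j)$.  Since $\phi_j \neq 0$ for $j < \nu$, we must have
\begin{equation} \label{eqn:steps}
  g_{j+1} \geq g_j - 4 \qquad \text{for } 1 \leq j < \nu \,.
\end{equation}
Let $\fF_g$ be the stack of sheaves of regular type $g$, equipped with
their filtrations.

\begin{lemma} \label{lemma:dim}
  The sheaves of a given type form a constructible family of dimension
  at most $2\nu^2 - 3\sum r_j^2$.  If $g$ satisfies
  {\rm(\ref{eqn:steps})}, then $\fF_g$ is non-empty, smooth,
  irreducible, and unirational, of dimension $2\nu^2-3\nu$.
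\end{lemma}

\begin{proof}
  We use induction on the length of the type.  The sheaf $F$ is an
  extension of $G_1$ by $F_2$.  When $F_2$ is fixed, the stack of such
  extensions has dimension
\begin{multline} \label{eqn:fiber}
  \ext^1(G_1,F_2) - \hom(G_1,F_2) - \hom(G_1,G_1) \\
  = 4r_1(\nu-r_1) + \ext^2(G_1,F_2) - \hom(G_1,G_1)
\end{multline}
  by Riemann-Roch on $\Sigma$.  Every map from $F_2$ to a vector bundle
  on $C$ factors through $G_2$.  Serre duality and composition with
  $\phi_1$ therefore give
\[ \ext^2(G_1,F_2) = \hom(G_2,G_1[-6]) \leq \hom(G_1[-4],G_1[-6])
   = h^1(G_1^* \otimes G_1) \,. \]
  Since $\chi(G_1^* \otimes G_1) = r_1^2$, the number
  (\ref{eqn:fiber}) is at most $4r_1(\nu-r_1) - r_1^2$.  By induction
  the family has dimension at most $4\sum_{i<j} r_ir_j - \sum r_j^2 =
  2\nu^2 - 3\sum r_j^2$.

  Now let $g$ satisfy (\ref{eqn:steps}).  The case $\nu=1$ is clear.
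  Otherwise let $F'$ be any sheaf of type $g' = (g_2,\dots,g_\nu)$,
  with first quotient $G_2$, and let $G_1$ be the line bundle with
  $\chi(G_1)=g_1$.  Then $\Ext^2(G_1,F') = \Hom(G_2,G_1[-6])^* = 0$.
  The extensions of $G_1$ by such sheaves $F'$ thus form a vector
  bundle stack over $B\mathbb{G}_m \times \fF_{g'}$.  Its total
  dimension is $2\nu^2-3\nu$ by (\ref{eqn:fiber}).

  An extension $F$ has type $g$, with $F_2=F'$, if and only if the map
  $G_1[-4] \to G_2$ given by multiplication by $\cI$ is non-zero.  This
  is an open condition.  The map is the image of the extension class
  under
\[ \Ext^1(G_1,F') \to H^0({\mathcal Ext}^1(G_1,F'))
   = \Hom(G_1[-4],F'/\cI F') \to \Hom(G_1[-4],G_2) \,. \]
  The first arrow is surjective because sheaves supported on a curve
  have no $H^2$.  The second is surjective because $F'/\cI F'$ is the
  direct sum of $G_2$ and a torsion sheaf on $C$.  The target is
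  non-zero by (\ref{eqn:steps}).  So $\fF_g$ is a non-empty open part
  of the vector bundle stack, and the lemma follows.
\end{proof}

\begin{lemma} \label{lemma:vanish}
  Suppose that $g$ satisfies {\rm(\ref{eqn:steps})} and that $g_j +
  \dots + g_\nu \leq 0$ for all $j$.  Then $H^0(F)=0$ for a general
  sheaf $F$ in $\fF_g$.
\end{lemma}

\begin{proof}
  By induction on $\nu$ we have $H^0(F_2)=0$ for general $F$.  Consider
  the sheaves $F$ which satisfy this condition but have a non-zero
  section.  Such a section has non-zero image in $G_1$, so it generates
  $F$ at the generic point of $C$.  Since $\cI^\nu F = 0$, it gives an
  inclusion $\O_{\nu C} \subset F$ whose cokernel has finite length
\[ n = \chi(F) - \chi(\O_{\nu C})
     = \chi(F) - \sum_{j=0}^{\nu-1}(1-4j) \leq 2\nu^2-3\nu \,. \]
  The curve $\nu C$ is Gorenstein and $F$ is pure.  Hence $F$ is
  reflexive on $\nu C$, and its dual is an ideal of colength $n$ in
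  $\O_{\nu C}$.  So $F$ is determined by a subscheme of $\Sigma$ of
  length $n$ which is supported on $C$.

  By a theorem of Brian\c{c}on \cite{briancon}, the subschemes of
  length $a$ supported at a given point of a smooth surface form a
  variety of dimension $a-1$.  Each point of the support contributes
  one more parameter when it moves on $C$.  Our subschemes therefore
  depend on at most $n$ parameters.  Since every sheaf has scalar
  automorphisms, the sheaves under consideration form a family of
  dimension at most $n-1$.  This is smaller than $\dim \fF_g$.
\end{proof}

\section{The families of skew scrolls}

Let $m=2$ and $N = 2\nu > 0$.  We normalize a discriminant matrix so
that $M(xy) = 1$, and set $A = M(x^2)$ and $B = M(y^2)$.  The
discriminant matrices of size $N$ are then the points of
\[ R_\nu = \{ (A,B) \in \End(\C^N)^2 \mid
   \det(aA+b+cB) = (b^2-4ac)^\nu \ \ \forall\, a,b,c \} \,. \]
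The irreducible pairs form an open subset $R_\nu^\circ$, which is a
principal $\PGL_N$-bundle over a variety $\cM_\nu$.  By
\refcor{cor:simple}, the points of $\cM_\nu$ are the simple skew
scrolls with $e-k=2\nu$.  The rank of such a scroll is
\begin{equation} \label{eqn:rank}
  k = \rank \begin{pmatrix} A & 1 \\ 1 & B \end{pmatrix} - N
    = \rank(1-BA) \,.
\end{equation}

A {\em strong score sequence\/} of length $\nu$ is a sequence of
integers $s_1 \leq \dots \leq s_\nu$ such that
\[ s_1 + \dots + s_i > 4\binom{i}{2} \quad \text{for } 1 \leq i < \nu
   \,, \qquad s_1 + \dots + s_\nu = 4\binom{\nu}{2} \,. \]
These are the strict Landau inequalities for a tournament with four
games between any two players \cite{moon}.

\begin{thm} \label{thm:families}
  The irreducible components of $\cM_\nu$ are in bijection with the
  strong score sequences of length $\nu$.  Each component is
  unirational of dimension $(\nu-1)(2\nu-1)$, and its general point is
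  a skew scroll of rank $2\nu$ and exponent $4\nu$.
\end{thm}

For $\nu=1$ we get a single point, which is the scroll of tangent lines
to a twisted cubic.  For $\nu=2$ there are two components of dimension
$3$, with sequences $(1,3)$ and $(2,2)$.  For $\nu=3$ there are eight
components of dimension $10$.

\begin{proof}
  Let $C$ be the discriminant conic in the plane $\P^2$ of quadratic
  forms.  To a discriminant matrix we attach the sheaf $F$ on this
  plane defined by
\begin{equation} \label{eqn:sheaf}
  0 \to X \otimes \O(-2) \xrightarrow{\ M\ } Y \otimes \O(-1)
  \to F \to 0 \,.
\end{equation}
  A one-dimensional sheaf on $\P^2$ has a resolution of this form if
  and only if it is {\em acyclic}, meaning that $H^0(F) = H^1(F) = 0$
  \cite[Prop.~1.11]{beauville}.  The resolution is functorial and can
  be formed in flat families, with $X = H^1(F(-1))$ and $Y =
  H^0(F(1))$.  The $\GL_N$-orbits on $R_\nu$ thus correspond to the
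  acyclic sheaves which are supported on $C$ with generic length $\nu$.
  These sheaves are pure.  A family of them of dimension $\delta$
  corresponds to a subset of $R_\nu$ of dimension $\delta+N^2$.

  The variety $R_\nu$ is defined by $\binom{N+2}{2}-1$ equations in a
  space of dimension $2N^2$.  Each of its components therefore has
  dimension at least $N^2 + 2\nu^2-3\nu$.  On the other hand, $R_\nu$
  is the countable union of the constructible sets on which the type of
  $F$ is constant.  We have $\sum r_j^2 \geq \nu$, with equality only
  for regular types.  So \reflemma{lemma:dim} shows that the components
  of $R_\nu^\circ$ have dimension exactly $N^2+2\nu^2-3\nu$, and that
  there is one component for each regular type which occurs in
  $R_\nu^\circ$.  The corresponding components of $\cM_\nu$ are
  unirational of dimension $2\nu^2-3\nu+1$.

  We next find the types which occur.  The matrix $M$ is irreducible if
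  and only if $F$ has no acyclic subsheaf other than $0$ and $F$.  Any
  subsheaf $F' \subset F$ has $H^0(F')=0$, so $\chi(F') \leq 0$, with
  equality exactly when $F'$ is acyclic.  In particular an acyclic
  subsheaf is saturated.  If $F$ has regular type $g$, then its generic
  stalk is a cyclic module over a discrete valuation ring, so its only
  saturated subsheaves are the $F_j$.  Hence $F$ comes from a point of
  $R_\nu^\circ$ if and only if $H^0(F)=0$ and
\begin{equation} \label{eqn:stable}
  g_1 + \dots + g_\nu = 0 \,, \qquad
  g_j + \dots + g_\nu < 0 \quad \text{for } 2 \leq j \leq \nu \,.
\end{equation}
  By \reflemma{lemma:vanish}, every $g$ which satisfies
  (\ref{eqn:steps}) and (\ref{eqn:stable}) does occur.  These two
  conditions say that the integers $s_j = g_j + 4(j-1)$ form a strong
  score sequence.

  It remains to show that $h_M$ is injective at a general point of each
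  component.  Define a vector bundle $\cB$ on $\P^2$, of rank $2$ and
  degree $0$, by
\[ 0 \to S_1 \otimes \O(-2) \to S_3 \otimes \O(-1) \to \cB \to 0 \,, \]
  where the first map is multiplication by the universal quadratic
  form.  Then $H^0(\cB(-1)) = 0$ and $H^1(\cB(-1)) = S_1$.  The space
  $H^1(\cB(-2))$ is the kernel of $S_1 \otimes S_2 \to S_3$, which
  consists of the tensors $x \otimes y\ell - y \otimes x\ell$ for $\ell
  \in S_1$.  By tensoring (\ref{eqn:sheaf}) with $\cB$, we find that
  $H^0(F \otimes \cB)$ is the kernel of
\[ S_1 \otimes X \to S_1 \otimes Y \,, \qquad \ell \otimes \xi \mapsto
   x \otimes M(y\ell)\xi - y \otimes M(x\ell)\xi \,. \]
  Thus $H^0(F \otimes \cB) \cong \ker h_M$.  Apply this with $\nu=1$,
  $A = \left(\begin{smallmatrix} 0&2\\0&0 \end{smallmatrix}\right)$,
  and $B$ the transpose of $A$.  Here $1-BA$ is invertible and $F =
  \O_C[-1]$.  It follows that $\cB|_C[-1]$ has no sections, so $\cB|_C$
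  is trivial.

  Let $\mathcal X \to \A^1$ be the deformation of $\P^2$ to the normal
  bundle of $C$.  This is a smooth family of surfaces containing $C
  \times \A^1$.  It has a map to $\P^2$ which is an isomorphism on each
  non-zero fiber and is the projection to $C$ on the zero fiber.  The
  pullback of $\cB$ is therefore trivial on the zero fiber.  The groups
  $\Ext^2(G_1,F')$ in the construction of $\fF_g$ vanish on every
  fiber.  So the same construction gives a stack which is smooth over
  $\A^1$, and whose fibers are the stacks $\fF_g$ of the surfaces in
  the family.

  On this stack the condition $H^0(F \otimes \cB) = 0$ is open.  Over
  $0 \in \A^1$ it says that $H^0(F)=0$, so it holds somewhere by
  \reflemma{lemma:vanish}, applied to the normal bundle of $C$.  Since
  a smooth morphism is open, the condition also holds for a sheaf on
  some non-zero fiber.  It then holds for a general sheaf of type $g$
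  on $\P^2$, because $\fF_g$ is irreducible.  For this sheaf
  (\ref{eqn:rank}) gives $k = 2\nu$.
\end{proof}

The proof also constructs the general member of each family.  One takes
a general iterated extension, on the plane, of the line bundles of
degrees $s_j-4j+3$ on the conic.  Its resolution (\ref{eqn:sheaf})
gives $M$, and (\ref{eqn:resolution}) gives the scroll.

\section{The least exponent of a simple curve}

The Hankel map has rank at most $2N$.  By \refcor{cor:simple}, a simple
curve of rank $k \geq 2$ therefore satisfies $k \leq (2m-2)\nu$, or
equivalently
\begin{equation} \label{eqn:lower}
  e \geq k + 2 \left\lceil \frac{k}{2m-2} \right\rceil \,.
\end{equation}
We first show that this bound is always sharp for $m=2$.  The value
$e=7$ for $k=3$ was found in \cite[Theorem~F]{llr}.

\begin{thm} \label{thm:least}
  The least exponent of a simple skew scroll of rank $k \geq 2$ is $2k$
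  if $k$ is even, and $2k+1$ if $k$ is odd.  The scrolls which attain
  it form a variety of pure dimension $\binom{k-1}{2}$ in the first
  case and $\binom{k}{2}-1$ in the second.
\end{thm}

\begin{proof}
  The even case follows from (\ref{eqn:lower}) and
  \refthm{thm:families}.  Let $k = 2\nu-1$ with $\nu \geq 2$.  The
  scrolls of rank $k$ in $\cM_\nu$ form an open subset of the zero
  locus of $\det(1-BA)$, and this function does not vanish on a whole
  component.  So it is enough to find one such scroll.

  For $\gamma \in \C^{N-1}$ define $Ae_i = e_{i+1}$ and $Be_{i+1} =
  \gamma_i e_i$ for $i<N$, and set $Ae_N = Be_1 = 0$.  Then $BA =
  \diag(\gamma_1,\dots,\gamma_{N-1},0)$.  The invariant subspaces of
  $A$ are the spans of $e_i,\dots,e_N$, so the pair is irreducible when
  all $\gamma_i$ are non-zero.  It belongs to $R_\nu$ if and only if
  the even polynomial $P(b) = \det(b+A+B)$ equals $(b^2-4)^\nu$, which
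  amounts to $\nu$ equations.  Let $J$ be the set of solutions with
  $\gamma_1=1$.  Each component of $J$ has dimension at least $\nu-2$.
  Since $P = b^4 - (\gamma_1+\gamma_2+\gamma_3)b^2 + \gamma_1\gamma_3$
  when $\nu=2$, the set $J$ contains the point
\[ \gamma^0 = (1,-9,16,\ 0,4,\ \dots,\ 0,4) \,. \]

  Let $Q$ and $Q'$ be the determinants obtained by deleting the first
  one or two rows and columns of $b+A+B$, so that $P = bQ - \gamma_1
  Q'$.  If no $\gamma_i$ is zero, then the Euclidean algorithm recovers
  $\gamma$ from $P$ and $Q$.  The polynomial $Q$ is odd and monic of
  degree $2\nu-1$, so these solutions depend on at most $\nu-1$
  parameters.  The condition $\gamma_1=1$ fixes the coefficient of
  $b^{2\nu-3}$ in $Q$, which lowers the bound to $\nu-2$.  For $\nu=1$
  this condition cannot hold, as the only solution is $\gamma_1=4$.

  If some entries of $\gamma \in J$ are zero, they split $A+B$ into $p
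  \geq 2$ diagonal blocks.  The characteristic polynomial of a block is
  even or odd and divides $P$, so it is a power of $b^2-4$.  By the
  previous paragraph such points form a set of dimension at most
  $\nu-p-1 < \nu-2$.  A general point of a component of $J$ through
  $\gamma^0$ thus has no zero entries.  It also has $\gamma_i \neq 1$
  for $i > 1$, since this is true of $\gamma^0$.  By (\ref{eqn:rank})
  it gives a simple scroll of rank $2\nu-1$.
\end{proof}

For general $m$ we can produce simple curves from linear spaces of
nilpotent matrices.

\begin{thm} \label{thm:nilpotent}
  Let $m \geq 2$, $\nu \geq 3$, and $k = (2m-2)\nu$.  Then there are
  infinitely many non-isomorphic simple systems of rank $k$ for which
  {\rm(\ref{eqn:lower})} is an equality.
\end{thm}

\begin{proof}
  Consider the square matrix
\[ M'(f) : S_{m-2}^{\oplus 2} \to S_{2m-3} \,, \qquad
   (u,v) \mapsto \partial_x(fu) + \partial_y(fv) \,. \]
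  If $(u,v)$ is in its kernel, then $(fu,fv) = (\partial_y P,
  -\partial_x P)$ for a form $P$ of degree $2m-1$.  Each root of $f$ is
  a double root of $P$, so $P=0$ when $f$ has distinct roots.  Thus
  $M'$ and its transpose $M$ are discriminant matrices of size $2m-2$,
  and they are irreducible.

  We claim that $h_M$ is injective.  Its transpose is the composite of
  the surjective multiplication map $S_{m-1} \otimes S_{m-2}^{\oplus 2}
  \to S_{2m-3}^{\oplus 2}$ and the map
\[ S_{2m-3}^{\oplus 2} \to \Hom(S_1,S_{2m-3}) = S_{2m-3}^{\oplus 2} \,,
   \qquad (u,v) \mapsto (u + x\delta,\, v + y\delta) \,, \]
  where $\delta = \partial_x u + \partial_y v$.  On the kernel of the
  second map Euler's formula gives $\delta = -(2m-2)\delta$, so this
  map is bijective.  This proves the claim.

  We next use a well known pencil of nilpotent matrices (cf.\
  \cite{mor}).  On $\C^\nu$ define $T_1 e_1 = 0$ and $T_1 e_i =
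  e_{i-1}$ for $i>1$.  Define $T_2 e_1 = e_{\nu-1}$, $T_2 e_2 =
  -e_\nu$, and $T_2 e_i = 0$ for $i>2$.  The directed graph of
  $aT_1+bT_2$ has two simple cycles, which meet and have the same
  length and opposite weights.  Its characteristic polynomial is
  therefore that of the zero matrix.  The invariant subspaces of $T_1$
  are the spans of $e_1,\dots,e_i$, so $T_1$ and $T_2$ act irreducibly.

  Normalize $M$ so that $M(f_0)=1$, and choose a linear map $T$ from
  $S_m$ onto the span of $T_1$ and $T_2$ with $T(f_0)=0$.  Set
\[ M_\epsilon(f) = M(f) \otimes 1 + \epsilon\,(1 \otimes T(f)) \,. \]
  The two terms commute and the second is nilpotent, so $M_\epsilon$ is
  a discriminant matrix of size $k$.  Its Hankel map is injective for
  $\epsilon=0$, and hence for all but finitely many $\epsilon$.

  We claim that $M_\epsilon$ is also irreducible for all but finitely
  many $\epsilon$.  Let $\fL$ be the free Lie algebra on $S_m$.  For
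  $\epsilon \neq 0$ let $\sigma_\epsilon$ be the automorphism of $\fL$
  which multiplies the generators by $\epsilon$.  Then $M$ and $T$ are
  irreducible representations of $\fL$, and $M_\epsilon$ is the tensor
  product of $M$ and $T\sigma_\epsilon$.  The trace-free parts of these
  two factors map $\fL$ onto semisimple Lie algebras $\mathfrak s_1$
  and $\mathfrak s_2$.  If $\fL \to \mathfrak s_1 \oplus \mathfrak s_2$
  is surjective, then $M_\epsilon$ is irreducible.

  If it is not surjective, Goursat's lemma gives an ideal of $\fL$
  which is the kernel of the projection to a simple factor of
  $\mathfrak s_1$, and also of the projection to a simple factor of
  $\mathfrak s_2$.  There are finitely many simple factors.  So if this
  happens for infinitely many $\epsilon$, one such ideal is preserved
  by infinitely many of the automorphisms $\sigma_\epsilon$, and is
  therefore graded.  The quotient is then positively graded and of
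  finite dimension, hence nilpotent.  Since it is also simple, we have
  a contradiction, and the claim follows.

  By \refcor{cor:simple}, almost every $M_\epsilon$ gives a simple
  system of rank $k$ and exponent $k+2\nu$.  By Burnside's theorem some
  product $T(f_1) \cdots T(f_j)$ with $j \geq 1$ has non-zero trace.
  The trace of $M_\epsilon(f_1) \cdots M_\epsilon(f_j)$ is then a
  polynomial of degree $j$ in $\epsilon$, so infinitely many of these
  systems are distinct.
\end{proof}

\section{A skew scroll of exponent eleven}

For $k \leq 2$ the largest exponent is $k^2$ \cite[Theorem~B]{llr}.  We
finish by showing that this fails for $k=3$ and $m=2$.  Set
\[ (u_1,u_2,u_3) = (\lambda+11,\, \lambda-119,\, \lambda-336) \,, \quad
   (v_1,v_2,v_3) = (\lambda,\, \lambda-200,\, \lambda-245) \,. \]
Choose $\lambda$ so that $u_1u_2u_3 = v_1v_2v_3$, which is the equation
$\lambda^2 - 14021\lambda + 439824 = 0$.  The six numbers are distinct,
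so the equation implies that none of them is zero.  Let $U_t \subset
\C^3 \oplus \C^3$ be the graph of
\[ \Gamma(t) = \begin{pmatrix}
   t & t^2 & t^3 \\
   t^2 & (u_1/v_2)\, t^3 & (v_1/u_3)\, t^4 \\
   (u_2u_3/v_1)\, t^5 & u_3\, t^6 & v_2\, t^7
   \end{pmatrix} . \]
With the notation $\langle a,b,c \rangle =
(s^a-t^a)(s^b-t^b)(s^c-t^c)$ we have
\begin{align*}
  \det(\Gamma(s)-\Gamma(t)) ={}& u_1 \langle 1,3,7 \rangle
  + u_2 \langle 2,4,5 \rangle + u_3 \langle 2,3,6 \rangle \\
  & - v_1 \langle 1,4,6 \rangle - v_2 \langle 2,2,7 \rangle
  - v_3 \langle 3,3,5 \rangle \,.
\end{align*}
This is an antisymmetric form of degree $11$.  The coefficients of
$s^{11-i}t^i$ for $0 \leq i \leq 5$ are, in order,
\begin{align*}
  u_1+u_2+u_3-v_1-v_2-v_3 &= 1 \,, & v_1-u_1 &= -11 \,, \\
  2v_2-u_2-u_3 &= 55 \,, & 2v_3-u_1-u_3 &= -165 \,, \\
  u_1-u_2+v_1-v_2 &= 330 \,, & u_3-u_2+v_3-v_1 &= -462 \,.
\end{align*}
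The determinant is therefore $(s-t)^{11}$, so $U_s$ and $U_t$ are
complementary for $s \neq t$.  Moreover $\det \Gamma(1) = 1$ and
$\Gamma(t) = \diag(t,t^2,t^5)\, \Gamma(1) \diag(1,t,t^2)$.  Hence
$\Gamma(t)^{-1}$ tends to zero at infinity, and $U_\infty = 0 \oplus
\C^3$ is complementary to every other $U_t$.

We have obtained a skew scroll of planes in $\P^5$.  It meets the
Schubert divisor defined by $U_0$ only at $t=0$, with multiplicity
$11$, so its exponent is $11$.  It is simple, because a system of rank
$3$ which is not simple has exponent at most $5$
\cite[Theorem~F]{llr}.

\end{document}
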